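\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Mc}{\mathbb{M}^{\mathfrak{S}_\infty}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\mul}{\mathcal{M}}
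\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\vka}{\varkappa}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Dr}{\mathrm{D}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\gan}{\gamma_{\mathrm{n}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{The sharp threshold for fractional Gaussian impedance coefficients on Lipschitz boundaries and the Dirichlet limit of white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first order acoustic system in a bounded Lipschitz domain $G\subset\RR^d$ with an impedance coefficient that contains a fractional Gaussian field of index $s$. Karabash showed that, for $d=2$ and $s>0$, this gives a random m-dissipative operator with discrete nonzero spectrum, and left open the case of white noise. We prove that in every dimension, and on every Lipschitz boundary, the exact range is $s>(d-2)/2$. For $s\le (d-2)/2$, and so for white noise, the operators with truncated fields converge almost surely to the Dirichlet operator in the strong resolvent sense. No deterministic counterterm in the impedance coefficient changes this limit. If the coupling constant is also allowed to vary, all limits are still non-random, and at the critical coupling a dynamic boundary condition appears.
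\end{abstract}

{\footnotesize\noindent
MSC2020-classes: 35F45, 47B44, 47B80, 60H25, 58J90\\[0.5ex]
Keywords: m-dissipative operator, random boundary condition, Sobolev multiplier, white noise, renormalization, resolvent convergence, heat kernel}

\section{Introduction}\label{s:i}

Random absorbing boundary conditions model resonators whose surroundings are known only statistically \cite{EK22,K24,K26}. For such a model one needs an m-dissipative operator, and one wants its nonzero spectrum to be discrete. This paper determines how rough a Gaussian impedance coefficient can be under these requirements.

Let $G\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Ga$. Let $\alpha\in L^\infty(G,\RR^{d\times d}_{\mathrm{sym}})$ and $\beta\in L^\infty(G,\RR)$ be uniformly positive. We consider the system $\ii\partial_t\Psi=\A_\zeta\Psi$, where
\begin{equation}\label{e:A}
\A_\zeta\begin{pmatrix}\vbf\\ p\end{pmatrix}=\frac1\ii\begin{pmatrix}\alpha^{-1}\nabla p\\ \beta^{-1}\Div\vbf\end{pmatrix}\ \text{ in } G,\qquad \zeta p=\mathbf n\cdot\vbf\ \text{ on }\Ga .
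\end{equation}
The coefficient $\zeta$ may be a distribution from the space $\MM$ of Sobolev multipliers from $H^{1/2}(\Ga)$ to $H^{-1/2}(\Ga)$. The subspace of compact multipliers is denoted by $\Mc$. The selfadjoint operator defined by the condition $p=0$ on $\Ga$ is denoted by $\A_\Dr$. The discreteness of the spectrum is studied on the reducing subspace $\GG$, in which $\alpha\vbf$ is a gradient. Precise definitions are in Section \ref{s:Ac}.

Let $\{Y_k\}_{k\in\NN}$ be a real orthonormal eigenbasis of the nonnegative Laplace--Beltrami operator $\Delta$ on $\Ga$, with eigenvalues $0=\mu_1=\dots=\mu_{b_0}<\mu_{b_0+1}\le\dots$. For $k\le b_0$ we take $Y_k\ge0$. With independent standard Gaussian variables $\xi_k$, the fractional Gaussian field (FGF) of index $s\in\RR$ and its truncations are
\[
\Xi_s=\sum_{k>b_0}\mu_k^{-s/2}\xi_kY_k,\qquad \Xi_s^N=\sum_{b_0<k\le N}\mu_k^{-s/2}\xi_kY_k .
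\]
The value $s=0$ corresponds to white noise.

Karabash \cite[Theorem 1.1]{K26} proved that, for $d=2$ and $s>0$, the field $\Xi_s$ is almost surely (a.s.) a compact multiplier and generates a random m-dissipative operator with compact resolvent on $\GG$. For $d\ge3$, the distributional multipliers of \cite{K26} require a smoother boundary, and the Sobolev condition of \cite[Theorem 4.4]{K26} corresponds to $s>d-2$. White noise is left open in \cite[Section 8.1]{K26}, where renormalization is suggested as a possible tool. Our main result covers all $d$, all $s$, and all Lipschitz domains.

\begin{thm}\label{t:main}
Let $d\ge2$, $s\in\RR$, and $c\in\RR\setminus\{0\}$. Let $\rho=\sum_{k\le b_0}\rho_kY_k$ with arbitrary nonnegative random variables $\rho_k$, and put $\zeta_N=\ii c\,\Xi_s^N+\rho$.

\smallskip\noindent
{\rm(A)} Let $s>(d-2)/2$. Then $\zeta_N$ converges a.s.\ in $\Mc$ to the random vector $\zeta=\ii c\,\Xi_s+\rho$, and $\A_{\zeta_N}\to\A_\zeta$ a.s.\ in the norm resolvent sense. Moreover, the resolvent of $\A_\zeta$ is a random operator, and with probability $1$:
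\begin{itemize}
\item[(i)] $\A_\zeta$ is m-dissipative;
\item[(ii)] $\A_\zeta|_\GG$ has compact resolvent and purely discrete spectrum;
\item[(iii)] $\A_\zeta$ is selfadjoint if and only if $\rho=0$.
\end{itemize}
{\rm(B)} Let $s\le(d-2)/2$. Then, with probability $1$:
\begin{itemize}
\item[(i)] $|\zeta_Nf|_{H^{-1/2}(\Ga)}\to\infty$ for every nonzero $f\in H^{1/2}(\Ga)$; in particular, $\Xi_s\notin\MM$;
\item[(ii)] $\A_{\zeta_N}\to\A_\Dr$ in the strong resolvent sense.
\end{itemize}
\end{thm}

Theorem 1.1 of \cite{K26} is contained in the case $d=2$ of part (A). (The factor $\ii$ in front of the field is omitted in that statement, but is present in \cite[Corollary 7.8]{K26}, from which it is derived.)

The second theorem shows that renormalization of the impedance coefficient cannot produce a random limit in the range (B). For $\la\in\CC_+=\{\im\la>0\}$, we write $R_\zeta=(\A_\zeta-\la)^{-1}$.

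\begin{thm}\label{t:ren}
Let $d\ge 2$ and $s\le(d-2)/2$. Let $c_N\in\RR$, and let $h_N\in\MM$ be arbitrary deterministic accretive multipliers. Put
\[
\zeta_N=\ii c_N\Xi^N_s+h_N,\qquad \vka_N=c_N^2\sum_{b_0<k\le N}\mu_k^{-s-1/2}.
\]
\begin{itemize}
\item[(i)] If $\vka_N\to\infty$, then $\A_{\zeta_N}\to\A_\Dr$ a.s.\ in the strong resolvent sense.
\item[(ii)] $\EE\|R_{\zeta_N}-R_{h_N}\|^2\le C_\la\vka_N$. So the noise disappears if $\vka_N\to0$.
\item[(iii)] Let $\vka_N\to\vka\in(0,\infty)$ and $h_N=h\in\Mc$. Then every subsequence has a further subsequence along which, for all $\la\in\CC_+$ and all vectors $F,F'$,
\[
(R_{\zeta_N}F|F')\to\bigl((\A_{h-\ii\la m}-\la)^{-1}F\,\big|\,F'\bigr)\quad\text{in probability}.
\]
Here $m\in L^{2(d-1)}(\Ga)$ is deterministic and independent of $\la$, $m\ge0$, and $\int_\Ga m\asymp\vka$.
\item[(iv)] For every choice of $c_N$ and $h_N$, $\Var(R_{\zeta_N}F|F')\to0$ for all $\la\in\CC_+$ and all $F,F'$.
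\end{itemize}
\end{thm}

In the time domain, the limit in (iii) is the dynamic boundary condition $\mathbf n\cdot\vbf=hp+m\,\partial_tp$. Thus the term generated by the noise is proportional to $\la$, which explains why no counterterm $h_N$ can cancel it.

These theorems are proved in Sections \ref{s:conv}--\ref{s:weak}. There we obtain the dichotomy for a general class of Gaussian series, and the Dirichlet limit for general regularizations in place of truncations (Theorems \ref{t:conv} and \ref{t:div}).

Let us mention the closest related work. The Anderson Hamiltonian with white noise is made finite by a diverging constant \cite{AC15,GUZ20}. Gerencs\'er and Hairer \cite{GH22} found a \emph{boundary triviality} for the $\Phi^4_3$ equation: Neumann approximations converge to the Dirichlet solution. There, in contrast to Theorem \ref{t:ren}, a diverging Robin counterterm restores a different limit. Effective terms with an additional power of the spectral parameter are known in periodic homogenization with sign-changing weights of mean zero \cite{NPP11,D11}.

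Our proofs use several known ideas. Spectral decompositions based on heat kernel bounds, and their use for Gaussian fields, appear in \cite{CKP12,KOPP18}. Proposition \ref{p:tri} is a Leibniz-type estimate in the spirit of the Euclidean theory of Maz'ya and Verbitsky \cite{MV04}. Sections \ref{s:div} and \ref{s:weak} use oscillating test functions, a method due to Murat and Tartar, cf.\ \cite{CM97}. To remove the counterterm, we combine this method with the classical symmetrization by an independent copy (Proposition \ref{p:anti}).

\medskip
\textbf{Notation.} We put $n=d-1$. The norm of $L^t=L^t(\Ga)$ is $\|\cdot\|_t$, and integrals without a specified domain are over $\Ga$. For $|t|\le1$, we use in $H^t=H^t(\Ga)$ the norm $|f|_t^2=\sum_k(1+\mu_k)^t|(f|Y_k)|^2$, which is equivalent to the standard one \cite{GMMM11}. By $g[f]$ we denote the \emph{bilinear} pairing of $g\in H^{-1/2}$ and $f\in H^{1/2}$ that extends $\int gf$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants depending only on fixed data, such as $G,\alpha,\beta,s,\la$. We fix the exponents
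\[
q=4n,\qquad \frac1r=\frac12-\frac1q .
\]
Since $0<\frac12-\frac1r<\frac1{2n}$, we have $r>2$ and the embedding $H^{1/2}\hookrightarrow L^r$ is compact.

\section{Acoustic operators and multipliers on Lipschitz boundaries}\label{s:Ac}

\subsection{Acoustic operators and their resolvents}

The energy space $\LL$ is $L^2(G,\CC^d)\times L^2(G)$ with the norm $\|(\vbf,p)\|^2=\int_G(\alpha\vbf\cdot\overline{\vbf}+\beta|p|^2)$. Its subspace $\GG$ is $\alpha^{-1}\nabla H^1(G)\times L^2(G)$. Let $\A_{\max}$ be the closed operator given by the expression in \eqref{e:A} on $H(\Div,G)\times H^1(G)$. The traces $\gamma_0p\in H^{1/2}$ and $\gan\vbf\in H^{-1/2}$ are bounded in its graph norm, and
\begin{equation}\label{e:Green}
\im(\A_{\max}\Psi|\Psi)=-\re\,(\gan\vbf)[\overline{\gamma_0p}],\qquad \Psi=(\vbf,p).
\end{equation}
The restriction of $\A_{\max}$ by the condition $\gamma_0p=0$ is the selfadjoint operator $\A_\Dr$. We put $R_\Dr=(\A_\Dr-\la)^{-1}$.

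A bounded operator $\Zc:H^{1/2}\to H^{-1/2}$ is \emph{accretive} if $\re(\Zc f)[\bar f]\ge0$ for all $f$. For such $\Zc$, let $\A_\Zc$ be the restriction of $\A_{\max}$ by the condition $\gan\vbf=\Zc\gamma_0p$, and let $R_\Zc=(\A_\Zc-\la)^{-1}$. We use the following results of \cite{K24,K25,K26}, see \cite[Theorem 2.1, Section 6.1, and Theorem 7.6]{K26}.
\begin{itemize}
\item[(K1)] $\A_\Zc$ is m-dissipative, i.e., $\|R_\Zc\|\le1/\im\la$ for all $\la\in\CC_+$. It is selfadjoint if and only if $\re(\Zc f)[\bar f]=0$ for all $f$.
\item[(K2)] $\GG$ reduces $\A_\Zc$, and $\A_\Zc|_\GG$ has compact resolvent if and only if $\Zc$ is compact.
\item[(K3)] If all $(\Zc f)[g]$ are random variables, then so are all $(R_\Zc F|F')$, i.e., $R_\Zc$ is a random operator.
\end{itemize}

\begin{lem}\label{l:res}
Fix $\la\in\CC_+$. The following holds uniformly over bounded accretive operators $\Zc,\Zc',\Zc_N$.
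\begin{itemize}
\item[(i)] If $(\vbf,p)=R_\Zc F$, then $\|\vbf\|_{H(\Div,G)}+\|p\|_{H^1(G)}+|\gamma_0p|_{1/2}+|\Zc\gamma_0p|_{-1/2}\lesssim\|F\|$.
\item[(ii)] $\|R_\Zc-R_{\Zc'}\|\lesssim\|\Zc-\Zc'\|$.
\item[(iii)] If $(\vbf_N,p_N)=R_{\Zc_N}F$ and $\|\gamma_0p_N\|_2\to0$, then $\|R_{\Zc_N}F-R_\Dr F\|\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (K1), the graph norm of $R_\Zc F$ is $\lesssim\|F\|$. Besides, $\Zc\gamma_0p=\gan\vbf$.

(ii) Let $\Psi=(\vbf,p)=R_\Zc F-R_{\Zc'}F$, and let $f$ be the trace $\gamma_0$ of the second component of $R_\Zc F$. Then $\A_{\max}\Psi=\la\Psi$ and $\gan\vbf=\Zc'\gamma_0p+(\Zc-\Zc')f$. By \eqref{e:Green}, accretivity, and (i),
\[
\im\la\,\|\Psi\|^2\le|(\Zc-\Zc')f|_{-1/2}\,|\gamma_0p|_{1/2}\lesssim\|\Zc-\Zc'\|\,\|F\|\,\|\Psi\| .
\]

(iii) The sequence $\Psi_N=R_{\Zc_N}F$ is bounded in the graph norm. Each of its weak limit points solves $(\A_{\max}-\la)\Psi=F$ and has $\gamma_0p=0$. Hence $\Psi_N\rightharpoonup R_\Dr F$. By dissipativity of $\A_{\Zc_N}$ and selfadjointness of $\A_\Dr$,
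\[
\im\la\,\|\Psi_N\|^2\le-\im(F|\Psi_N)\to-\im(F|R_\Dr F)=\im\la\,\|R_\Dr F\|^2 .
\]
So the convergence is strong.
\end{proof}

\subsection{Sobolev multipliers}

The space $\Af=H^{1/2}\cap L^\infty$ is dense in $H^{1/2}$. The double integral form of the $H^{1/2}$-norm gives, for $f,g\in\Af$ and every Lipschitz map $\Phi:\CC^2\to\CC$ with $\Phi(0,0)=0$,
\begin{equation}\label{e:alg}
|fg|_{1/2}\lesssim\|f\|_\infty|g|_{1/2}+\|g\|_\infty|f|_{1/2},\qquad |\Phi(f,g)|_{1/2}\le C_\Phi\bigl(|f|_{1/2}+|g|_{1/2}\bigr).
\end{equation}
The second bound holds for all $f,g\in H^{1/2}$. We use the algebra $\Af$ in place of the algebra $H^k(\Ga)$ of \cite[Definition 4.1]{K26}, so that no additional smoothness of $\Ga$ is needed. Where both definitions apply, a multiplier in our sense is a multiplier in the sense of \cite{K26} and defines the same operator.

\begin{defn}
A distribution $\zeta\in H^{-1/2}$ belongs to $\MM$ if there is a bounded operator $\mul_\zeta:H^{1/2}\to H^{-1/2}$ such that $(\mul_\zeta f)[g]=\zeta[fg]$ for all $f,g\in\Af$. We put $\|\zeta\|_\MM=\|\mul_\zeta\|$, and write $\zeta\in\Mc$ if $\mul_\zeta$ is compact. If $\mul_\zeta$ is accretive, we call $\zeta$ accretive and put $\A_\zeta=\A_{\mul_\zeta}$. A \emph{random multiplier} is a random $H^{-1/2}$-vector with values in $\MM$.
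\end{defn}

Since $\mul_\zeta1=\zeta$, we have $|\zeta|_{-1/2}\lesssim\|\zeta\|_\MM$, and $\MM$ is complete. Its subspace $\Mc$ is closed and separable. The inequality $|\int\zeta fg|\le\|\zeta\|_{2n}\|f\|_r\|g\|_r$ shows that $L^{2n}\hookrightarrow\Mc$.

\subsection{Spectral blocks and Gaussian estimates}

The next lemma is proved in Appendix \ref{a:heat}.

\begin{lem}\label{l:blocks}
There exist $\ell_0\in(0,1]$ and $B\ge2$ with the following properties. Put $\ell_j=\ell_0B^j$. The sets $I_j=\{k:\ell_{j-1}^2<\mu_k\le\ell_j^2\}$, $j\ge1$, partition $\{k>b_0\}$, and
\begin{equation}\label{e:spec}
\sum_{k\in I_j}Y_k(x)^2\asymp\ell_j^n\ \ (x\in\Ga),\qquad \#I_j\asymp\ell_j^n,\qquad k\asymp\ell_j^n\ \ (k\in I_j).
\end{equation}
The operator $P_j=\exp(-\ell_j^{-2}\Delta)$ has a symmetric kernel $\Kc^{j}$ with $0\le\Kc^{j}\lesssim\ell_j^n$ and $\int\Kc^{j}(x,y)\,dy=1$.
\end{lem}

Let $E_j$ be the span of $\{Y_k\}_{k\in I_j}$. The eigenvalues of $P_j$ and of $I-P_j$ on $E_j$ are bounded below by a positive constant independent of $j$. For $u\in E_j$, \eqref{e:spec} gives $\|u\|_\infty\lesssim\ell_j^{n/2}\|u\|_2$. H\"older's inequality and $n/q=1/4$ now yield
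\begin{equation}\label{e:Bern}
\|u\|_q\lesssim\ell_j^{n/2-1/4}\|u\|_2\quad(u\in E_j),\qquad \|P_ju\|_\infty\lesssim\ell_j^{1/4}\|u\|_q\quad(u\in L^q).
\end{equation}

We use two standard facts about a finite standard Gaussian vector $\xi$.
\begin{itemize}
\item[(G1)] If a real function $\Phi$ has Lipschitz constant $L$, then $\Var\Phi(\xi)\le L^2$ and $\PP\{\Phi(\xi)>\EE\Phi(\xi)+t\}\le\ee^{-t^2/(2L^2)}$, see \cite{BLM13}.
\item[(G2)] If $Q=\sum Q_{kl}\xi_k\xi_l$ is real and $\sum Q_{kl}^2\le L^2$, then $\Var Q\le2L^2$ and $\PP\{|Q-\EE Q|>t\}\le C\ee^{-t/(CL)}$ with an absolute constant $C$. The tail bound follows from the Hanson--Wright inequality \cite{RV13}.
\end{itemize}

\begin{lem}\label{l:X}
Let $X=\sum_{k\in I_j}t_k\xi_kY_k$ with $t_k\in[-1,1]$. Then, with $C$ depending only on $\Ga$,
\[
\EE\|X\|_q^2\le C\ell_j^n,\qquad \PP\{\|X\|_q>C\ell_j^{n/2}\}\le\exp(-\ell_j^{1/2}/C).
\]
\end{lem}

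\begin{proof}
By \eqref{e:spec}, $X(x)$ is a centered Gaussian variable of variance $\lesssim\ell_j^n$. Hence $\EE\|X\|_q^q\lesssim\ell_j^{nq/2}$. By \eqref{e:Bern}, the map $\xi\mapsto\|X\|_q$ has Lipschitz constant $\lesssim\ell_j^{n/2-1/4}$, and (G1) applies.
\end{proof}

\section{Gaussian series as compact multipliers}\label{s:conv}

From now on, $\{a_k\}_{k>b_0}$ is a positive sequence that is \emph{moderate} in the sense that $a_k\asymp a_l$ for $k\le l\le2k$. Implied constants may depend on this sequence. We put
\[
\Xi^N=\sum_{b_0<k\le N}a_k\xi_kY_k,\qquad S_N=\sum_{b_0<k\le N}a_k^2\mu_k^{-1/2},\qquad S_\infty=\lim S_N .
\]
By \eqref{e:spec}, $\mu_k\asymp k^{2/n}$, which is also \cite[Theorem 7.1]{K26}. So the sequence $a_k=\mu_k^{-s/2}$ of an FGF is moderate, and for it $S_\infty<\infty$ if and only if $2s+1>n$, that is, $s>(d-2)/2$.

\begin{thm}\label{t:conv}
We have $\EE\|\Xi^N\|_\MM^2\asymp S_N$. If $S_\infty<\infty$, then $\Xi^N$ converges in $\Mc$ a.s.\ and in mean square.
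\end{thm}

The proof rests on a deterministic estimate that needs no regularity of the eigenfunctions beyond Lemma \ref{l:blocks}. For a finite sum $\zeta=\sum_ju_j$ with $u_j\in E_j$, we define the norm
\[
\Nc(\zeta)=\Bigl(\sum_j\ell_j^{-1}\|(I-P_j)^{-1}u_j\|_q^2\Bigr)^{1/2}.
\]

\begin{prop}\label{p:tri}
For such $\zeta$ and all $f,g\in H^{1/2}$,
\[
\Bigl|\int\zeta fg\Bigr|\lesssim\Nc(\zeta)\bigl(|f|_{1/2}\|g\|_r+\|f\|_r|g|_{1/2}\bigr).
\]
In particular, $\|\zeta\|_\MM\lesssim\Nc(\zeta)$.
\end{prop}

\begin{proof}
Put $\tilde u_j=(I-P_j)^{-1}u_j$. Both marginals of the measure $d\nu_j=\Kc^j(x,y)\,dx\,dy$ are equal to the surface measure, and
\[
\int u_jfg=\int\tilde u_j\,(I-P_j)(fg)=\iint\tilde u_j(x)\Bigl[\bigl(f(x)-f(y)\bigr)g(x)+f(y)\bigl(g(x)-g(y)\bigr)\Bigr]d\nu_j .
\]
Let $D_j(f)^2=\iint|f(x)-f(y)|^2d\nu_j=2((I-P_j)f|f)$. H\"older's inequality with exponents $q,2,r$ gives
\[
\Bigl|\int u_jfg\Bigr|\le\|\tilde u_j\|_q\bigl(D_j(f)\|g\|_r+\|f\|_rD_j(g)\bigr).
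\]
For $\mu\ge0$, we have $\sum_j\ell_j(1-\ee^{-\mu/\ell_j^2})\le\sum_j\min\{\ell_j,\mu/\ell_j\}\lesssim\mu^{1/2}$. Hence $\sum_j\ell_jD_j(f)^2\lesssim|f|_{1/2}^2$. It remains to sum over $j$ by the Cauchy--Schwarz inequality.
\end{proof}

Put $\hat a_j=\min_{k\in I_j}a_k$ and $\si_j=\ell_j^{n-1}\hat a_j^2$. Let $J(N)$ be the number of blocks $I_j$ contained in $[1,N]$. Since $\{a_k\}$ is moderate, \eqref{e:spec} implies $a_k\asymp\hat a_j$ on $I_j$, $\si_j\asymp\si_{j+1}$, and, for large $N$,
\begin{equation}\label{e:SN}
S_N\asymp\sum_{j\le J(N)}\si_j\asymp\sum_{j\le J(N)+1}\si_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:conv}]
Lemma \ref{l:X}, applied in each block, gives for $b_0\le K<N$
\begin{equation}\label{e:EN}
\EE\,\Nc(\Xi^N-\Xi^K)^2\lesssim\sum_{J(K)<j\le J(N)+1}\si_j\lesssim S_N .
\end{equation}
With Proposition \ref{p:tri}, this gives the upper bound. The lower bound follows from $\EE|\Xi^N|_{-1/2}^2\asymp S_N$. If $S_\infty<\infty$, then \eqref{e:EN} shows that $\Xi^N$ is a Cauchy sequence in mean square in the separable Banach space $\Mc$. A series of independent symmetric random vectors that converges in probability converges a.s.\ (the L\'evy--It\^o--Nisio theorem, see \cite{LT91}).
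\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (A)]
By Theorem \ref{t:conv} and $\rho\in L^\infty$, we have $\zeta_N\to\zeta$ a.s.\ in $\Mc$. Passing to the limit gives $\re(\mul_\zeta f)[\bar f]=\int\rho|f|^2\ge0$. All statements now follow from (K1)--(K3) and Lemma \ref{l:res} (ii).
\end{proof}

\section{Degeneration to the Dirichlet boundary condition}\label{s:div}

\subsection{General regularizations and counterterms}

\begin{thm}\label{t:div}
Let $S_\infty=\infty$, and let $\zeta_N$ be accretive random multipliers. Assume one of the following conditions.
\begin{itemize}
\item[(a)] There is $c\in\RR\setminus\{0\}$ such that, for every $K>b_0$, one can write $\zeta_N=\ii c\,\Xi^K+h_{N,K}+e_{N,K}$ with random multipliers $h_{N,K}$ and $e_{N,K}$, where $h_{N,K}$ is independent of $\{\xi_k\}_{k\le K}$ and $\|e_{N,K}\|_\MM\to0$ in probability as $N\to\infty$.
\item[(b)] $\zeta_N=\ii c_N\Xi^N+h_N$, where $c_N\in\RR$, $c_N^2S_N\to\infty$, and $h_N$ is independent of $\{\xi_k\}$.
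\end{itemize}
Then $\|R_{\zeta_N}F-R_\Dr F\|\to0$ in probability for all $F\in\LL$ and $\la\in\CC_+$.
\end{thm}

This theorem is proved in Section \ref{s:pfdiv}.

\begin{ex}
Condition (a) holds for $\zeta_N=\ii c\sum_ka_k\xi_k\Pi_NY_k+h_N$ if the series converges a.s.\ in $\MM$, $h_N$ is independent of $\{\xi_k\}$, and $\Pi_NY_k\to Y_k$ in $L^{2n}$ for each $k$. One can take $\Pi_N=\ee^{-\Delta/N}$. For white noise, one can also take averaging over the cells of finite partitions of $\Ga$ whose mesh tends to $0$.
\end{ex}

\subsection{An anti-concentration estimate uniform in the counterterm}

For $T\in\NN$, let $\Bc_T$ be the set of all $\zeta\in\MM$ for which there exists $f\in H^{1/2}$ with
\begin{equation}\label{e:BT}
|f|_{1/2}<T,\qquad |\mul_\zeta f|_{-1/2}<T,\qquad \|f\|_2>1/T .
\end{equation}
The sets $\Bc_T$ increase with $T$ and are invariant under multiplication by $\ii$. Conditions \eqref{e:BT} are open in $f$, so $f$ can be taken from a fixed countable subset of $\Af$ that is dense in $H^{1/2}$. In particular, $\Bc_T$ is a Borel subset of $H^{-1/2}$. Put $X_j=\sum_{k\in I_j}\xi_kY_k$.

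\begin{prop}\label{p:anti}
For every $T$ there exist constants $\Sigma_T$ and $C_T$, depending only on $T$ and $\Ga$, with the following property. Let $1\le j_0\le j_1$, $\tau_j\ge0$,
\[
\eta=\sum_{j=j_0}^{j_1}\tau_jX_j,\qquad\text{and}\qquad \si:=\sum_{j=j_0}^{j_1}\ell_j^{n-1}\tau_j^2\ge\Sigma_T .
\]
Then $\PP\{\eta+h\in\Bc_T\}\le C_T\exp(-\ell_{j_0}^{1/2}/C_T)$ for every $h\in\MM$.
\end{prop}

\begin{proof}
We may assume that $j_0$ is large in terms of $T$, since otherwise it suffices to increase $C_T$. The constants $\varepsilon,C,C_1,C_2,C_3$ below depend only on $\Ga$.

\emph{Step 1. The test function.} Put
\[
w=\si^{-1}\sum_{j=j_0}^{j_1}\ell_j^{-1}\tau_jX_j\in\Af .
\]
Let $\Omega_0$ be the event that $\|(I-P_j)^{-1}X_j\|_q+\|P_j^{-1}X_j\|_q\le C\ell_j^{n/2}$ for all $j\in[j_0,j_1]$. By Lemma \ref{l:X}, for a suitable $C$ its complement has probability at most $C\exp(-\ell_{j_0}^{1/2}/C)$. On $\Omega_0$, we have $\|X_j\|_2\lesssim\ell_j^{n/2}$ and, by \eqref{e:Bern}, $\|X_j\|_\infty\lesssim\ell_j^{n/2+1/4}$. Since $\tau_j\ell_j^{(n-1)/2}\le\si^{1/2}$, we get on $\Omega_0$
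\begin{equation}\label{e:w}
\Nc(\eta)\lesssim\si^{1/2},\qquad |w|_{1/2}\lesssim\si^{-1/2},\qquad \|w\|_\infty\lesssim\si^{-1/2}\ell_{j_0}^{-1/4}.
\end{equation}
Proposition \ref{p:tri} then gives on $\Omega_0$
\begin{equation}\label{e:equi}
\Bigl|\int\eta wu\Bigr|\le C_1\bigl(\|u\|_r+\ell_{j_0}^{-1/4}|u|_{1/2}\bigr)\qquad\text{for all }u\in H^{1/2}.
\end{equation}

Now fix a deterministic function $u$ with $0\le u\le1$. By \eqref{e:spec},
\begin{equation}\label{e:mean}
\EE\int\eta wu=\si^{-1}\sum_j\ell_j^{-1}\tau_j^2\int u\sum_{k\in I_j}Y_k^2\ \ge\ \varepsilon\int u ,\qquad\varepsilon>0 .
\end{equation}
Moreover, $\int\eta wu=\sum Q_{kl}\xi_k\xi_l$, where $Q_{kl}=\si^{-1}\tau_i\tau_j\ell_j^{-1}\int Y_kY_lu$ for $k\in I_i$ and $l\in I_j$. Bessel's inequality in $k$ and the bounds $\|Y_lu\|_2\le1$ and $\tau_i^2\lesssim\si$ give
\begin{equation}\label{e:HS}
\sum_{k,l}Q_{kl}^2\lesssim\si^{-1}\sum_j\tau_j^2\ell_j^{-2}\,\#I_j\lesssim\ell_{j_0}^{-1}.
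\end{equation}

\emph{Step 2. Reduction to finitely many functions.} The set $\mathcal C=\{f:|f|_{1/2}\le T,\ \|f\|_2\ge1/T\}$ is compact in $L^r$, and we may assume that it is nonempty. The function $\varphi(z)=|z|^2/(1+|z|^2)$ is $1$-Lipschitz on $\CC$, takes values in $[0,1]$, and vanishes only at $0$. So $\vartheta=\min_{f\in\mathcal C}\int\varphi(f)^2>0$.

Put $\delta=\varepsilon\vartheta/(16C_1)$. Cover $\mathcal C$ by finitely many open $L^r$-balls $U_\nu$ of radius $\delta$ with centers $f_\nu\in\mathcal C$. Their number depends only on $T$ and $\Ga$. Let $\Bc^\nu$ be the set of $\zeta\in\MM$ for which \eqref{e:BT} holds with some $f\in U_\nu\cap\Af$. Then $\Bc_T=\bigcup_\nu\Bc^\nu$, so it suffices to estimate $\PP\{\eta+h\in\Bc^\nu\}$ for one $\nu$.

Put $u_\nu=\varphi(f_\nu)^2$, and let $\Omega_\nu$ be the part of $\Omega_0$ where $\int\eta wu_\nu\ge\varepsilon\vartheta/2$. By \eqref{e:mean}, \eqref{e:HS}, and (G2), there is $C'=C'(T,\Ga)$ such that
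\begin{equation}\label{e:Omnu}
1-\PP(\Omega_\nu)\le C'\exp(-\ell_{j_0}^{1/2}/C').
\end{equation}

\emph{Step 3. Symmetrization.} Let $\tilde\eta$ be an independent copy of $\eta$, and put $\eta_\pm=(\tilde\eta\pm\eta)/\sqrt2$. Then $\eta_+$ and $\eta_-$ are independent copies of $\eta$, and $\eta_+-\eta_-=\sqrt2\,\eta$. We claim that, for large $\si$, on $\Omega_\nu$ the multipliers $\eta_++h$ and $\eta_-+h$ cannot both belong to $\Bc^\nu$.

Suppose they do, and let $f_\pm\in U_\nu\cap\Af$ be the corresponding functions. Put
\[
u=\varphi(f_+)\varphi(f_-),\qquad \psi_\pm=\varphi(f_\mp)\,\frac{\overline{f_\pm}}{1+|f_\pm|^2}.
\]
Then $f_+\psi_+=f_-\psi_-=u$. Therefore $h$ cancels in the identity
\[
\sqrt2\int\eta wu=(\eta_++h)[wu]-(\eta_-+h)[wu]=(\mul_{\eta_++h}f_+)[w\psi_+]-(\mul_{\eta_-+h}f_-)[w\psi_-].
\]
The functions $\psi_\pm$ are Lipschitz functions of $(f_+,f_-)$, and $|\psi_\pm|\le1$. By \eqref{e:alg} and \eqref{e:w}, $|w\psi_\pm|_{1/2}\lesssim T\si^{-1/2}$. Together with \eqref{e:BT}, this gives
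\begin{equation}\label{e:up}
\Bigl|\int\eta wu\Bigr|\le C_2T^2\si^{-1/2}.
\end{equation}
On the other hand, $\|u-u_\nu\|_r\le2\delta$ and $|u-u_\nu|_{1/2}\le C_3T$. By \eqref{e:equi}, for large $j_0$,
\[
\int\eta wu\ge\frac{\varepsilon\vartheta}2-2C_1\delta-C_1C_3T\ell_{j_0}^{-1/4}\ge\frac{\varepsilon\vartheta}4 .
\]
This contradicts \eqref{e:up} if $\si\ge\Sigma_T:=(8C_2T^2/(\varepsilon\vartheta))^2$, and so proves the claim.

By independence, $\PP\{\eta+h\in\Bc^\nu\}^2\le1-\PP(\Omega_\nu)$. Now \eqref{e:Omnu} completes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{t:div}, \ref{t:ren} (i), and \ref{t:main} (B)}\label{s:pfdiv}

We call a deterministic sequence $\{\zeta_N\}\subset\MM$ \emph{degenerate} if, for every $T$, it has only finitely many terms in $\Bc_T$. This property is preserved when a sequence bounded in $\MM$ is added.

Let $\{\zeta_N\}$ be accretive and degenerate, and let $(\vbf_N,p_N)=R_{\zeta_N}F$. By Lemma \ref{l:res} (i), the functions $\gamma_0p_N$ satisfy the first two inequalities of \eqref{e:BT} for all large $T$. Hence $\|\gamma_0p_N\|_2\to0$. By Lemma \ref{l:res} (iii),
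\begin{equation}\label{e:deg}
\A_{\zeta_N}\to\A_\Dr\ \text{ in the strong resolvent sense for every accretive degenerate sequence.}
\end{equation}

Next, let $c\in\RR$, and let $h$ be a random multiplier independent of $\{\xi_k\}_{k\le K}$. Since $a_k\ge\hat a_j$ on $I_j$, the field $c\,\Xi^K$ has the law of a sum of two independent Gaussian fields, one of which is $\sum_{j=j_0}^{J(K)}|c|\hat a_jX_j$. Conditioning on the other field and on $h$, we obtain from Proposition \ref{p:anti}
\begin{equation}\label{e:key}
\PP\{\ii c\,\Xi^K+h\in\Bc_T\}\le C_T\exp(-\ell_{j_0}^{1/2}/C_T)\qquad\text{if}\quad c^2\sum_{j=j_0}^{J(K)}\si_j\ge\Sigma_T .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:div}]
Fix $T$ and $j_0$. In case (a), choose $K$ such that $c^2\sum_{j=j_0}^{J(K)}\si_j\ge\Sigma_{2T}$. If $\zeta_N\in\Bc_T$ and $\|e_{N,K}\|_\MM\le1$, then $\ii c\,\Xi^K+h_{N,K}\in\Bc_{2T}$, and \eqref{e:key} applies to this event. In case (b), \eqref{e:SN} and $S_N\to\infty$ give $c_N^2\sum_{j=j_0}^{J(N)}\si_j\asymp c_N^2S_N$ for large $N$. So \eqref{e:key} applies with $K=N$ for large $N$.

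Letting first $N\to\infty$ and then $j_0\to\infty$, we get in both cases $\PP\{\zeta_N\in\Bc_T\}\to0$ for every $T$. Hence every subsequence has a further subsequence $\{N_i\}$ with $\PP\{\zeta_{N_i}\in\Bc_i\}\le2^{-i}$. By the Borel--Cantelli lemma, $\{\zeta_{N_i}\}$ is a.s.\ degenerate. Now \eqref{e:deg} gives the convergence in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ren} (i)]
For the FGF, $\si_j\asymp\ell_j^{n-1-2s}$ with $n-1-2s\ge0$. Take $j_0=\lceil J(N)/2\rceil$. Then $\sum_{j=j_0}^{J(N)}\si_j\asymp S_N$ and $\ell_{j_0}\asymp N^{1/(2n)}$. Since $\vka_N=c_N^2S_N\to\infty$, \eqref{e:key} gives, for every $T$ and all large $N$,
\[
\PP\{\zeta_N\in\Bc_T\}\le C_T'\exp\bigl(-N^{1/(4n)}/C_T'\bigr).
\]
These probabilities are summable. So $\{\zeta_N\}$ is a.s.\ degenerate, and \eqref{e:deg} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (B)]
By the preceding proof, $\{\ii c\,\Xi_s^N\}$ is a.s.\ degenerate. Hence so is $\{\ii c\,\Xi_s^N+\rho\}$, even if $\rho$ depends on the variables $\xi_k$. Statement (ii) follows from \eqref{e:deg}. If $f\ne0$ and $|\zeta_Nf|_{-1/2}$ is bounded along a subsequence, then this subsequence lies in one set $\Bc_T$, contradicting degeneracy. This proves (i), and $f=1$ gives $\Xi_s\notin H^{-1/2}$.
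\end{proof}

\section{Weak coupling and non-random limits}\label{s:weak}

Here we prove the remaining parts of Theorem \ref{t:ren}. The proofs use only that $\{a_k\}$ is moderate and $S_\infty=\infty$. We put $\chi_N=c_N\Xi^N$ and $\vka_N=c_N^2S_N$.

\subsection{Proof of Theorem \ref{t:ren} (ii) and (iv)}

Statement (ii) follows from Lemma \ref{l:res} (ii) and Theorem \ref{t:conv}.

To prove (iv), note that \eqref{e:Bern} gives, for all real $x_k$,
\begin{equation}\label{e:Lip}
\Nc\Bigl(\sum_{b_0<k\le N}a_kx_kY_k\Bigr)^2\lesssim\Lambda_N\sum_kx_k^2,\qquad \Lambda_N:=\max_{j\le J(N)+1}\si_j\ell_j^{-1/2}.
\end{equation}
For every $j_0$, we have $\Lambda_N\lesssim\max_{j\le j_0}\si_j+\ell_{j_0}^{-1/2}S_N$. Hence $\Lambda_N/S_N\to0$. By \eqref{e:Lip}, Proposition \ref{p:tri}, and Lemma \ref{l:res} (ii), the matrix element $(R_{\zeta_N}F|F')$ is a Lipschitz function of $\xi$. Applying (G1) to its real and imaginary parts, we get
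\[
\Var(R_{\zeta_N}F|F')\lesssim\vka_N\,\frac{\Lambda_N}{S_N}\,\|F\|^2\|F'\|^2 .
\]
So the variance tends to $0$ along every subsequence on which $\vka_N$ is bounded. Along a subsequence on which $\vka_N\to\infty$, the matrix elements are bounded and converge in probability to a constant by Theorem \ref{t:div} (b). Every subsequence contains one of these two types, and (iv) follows. \qed

\subsection{Proof of Theorem \ref{t:ren} (iii)}

\emph{Step 1. The corrector.} Put $\mathfrak b(u,\psi)=\int_G\alpha^{-1}\nabla u\cdot\nabla\psi$. For $g\in H^{-1/2}$ with $g[1]=0$, let $Wg\in H^1(G)$ be the solution with mean zero of the Neumann problem
\[
\mathfrak b(Wg,\psi)=g[\gamma_0\psi]\qquad\text{for all }\psi\in H^1(G).
\]
Then $\|Wg\|_{H^1(G)}\asymp|g|_{-1/2}$. Define the real functions $W_N=W\chi_N$ and $w_N=\gamma_0W_N$. By \eqref{e:EN}, \eqref{e:Lip}, and (G1),
\begin{equation}\label{e:W1}
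\EE\,\mathfrak b(W_N,W_N)\asymp\EE\|W_N\|^2_{H^1(G)}\asymp\vka_N,\qquad \EE\,\Nc(\chi_N)^2\lesssim\vka_N,\qquad \Var\Nc(\chi_N)\to0 .
\end{equation}
Since $S_N\to\infty$, we also have $\EE|\chi_N|_{-1}^2=c_N^2\sum_{b_0<k\le N}a_k^2(1+\mu_k)^{-1}\to0$. The map $g\mapsto(Wg,\gamma_0Wg)$ is compact from $H^{-1/2}$ to $L^2(G)\times L^r$. By Ehrling's lemma, for each $\epsilon>0$ the norm of the image is at most $\epsilon|g|_{-1/2}+C_\epsilon|g|_{-1}$. Thus
\begin{equation}\label{e:W2}
\EE\bigl(\|W_N\|_{L^2(G)}^2+\|w_N\|_r^2\bigr)\to0 .
\end{equation}
Proposition \ref{p:tri} gives
\begin{equation}\label{e:W3}
\Bigl|\int\chi_Nw_Nu\Bigr|\lesssim\Nc(\chi_N)\bigl(|w_N|_{1/2}\|u\|_r+\|w_N\|_r|u|_{1/2}\bigr),\qquad u\in H^{1/2}.
\end{equation}

\emph{Step 2. The function $m$.} Put $m_N=\EE(\chi_Nw_N)$. By \eqref{e:W1}--\eqref{e:W3}, $|\int m_Nu|\lesssim\vka_N\|u\|_r+o(1)|u|_{1/2}$. We pass to a subsequence such that $m_N\rightharpoonup m$ in $H^{-1/2}$. Then $m$ belongs to the dual of $L^r$, and $\int m=\lim\EE\,\mathfrak b(W_N,W_N)\asymp\vka$.

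For real $\phi\in C^\infty(\RR^d)$, we have the identity
\[
\mathfrak b(\phi W_N,\phi W_N)=\int\chi_Nw_N\phi^2+\int_GW_N^2\,\alpha^{-1}\nabla\phi\cdot\nabla\phi .
\]
By \eqref{e:W2}, $\int m\phi^2=\lim\EE\,\mathfrak b(\phi W_N,\phi W_N)$. Hence $m\ge0$ and $\limsup\EE|\phi w_N|_{1/2}^2\lesssim\int m\phi^2$. Apply Proposition \ref{p:tri} to $\chi_N$ with $f=\phi w_N$ and $g=\phi$, take expectations, and pass to the limit. This gives
\[
\int m\phi^2\lesssim\vka^{1/2}\|\phi\|_r\Bigl(\int m\phi^2\Bigr)^{1/2},\qquad\text{that is,}\qquad\int m\phi^2\lesssim\vka\|\phi\|_r^2 .
\]
By density and duality, $m\in L^{2n}$, since $2n$ is the conjugate exponent of $r/2$.

Finally, $\int\chi_Nw_N\phi=\sum Q_{kl}\xi_k\xi_l$ with $Q_{kl}=c_N^2a_ka_l\int Y_k\,\phi\,\gamma_0WY_l$. Since $a_k^2\lesssim S_N$ for $k\le N$, Bessel's inequality gives $\sum Q_{kl}^2\lesssim\vka_N\|\phi\|_\infty^2\,\EE\|w_N\|_2^2\to0$. By (G2), $\int\chi_Nw_N\phi\to\int m\phi$ in probability.

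\emph{Step 3. Passage to the limit.} Every subsequence of the one chosen in Step 2 has a further subsequence along which the following holds a.s.:
\begin{itemize}
\item $\Nc(\chi_N)$ is bounded, $W_N\rightharpoonup0$ in $H^1(G)$, and $\|W_N\|_{L^2(G)}+\|w_N\|_r\to0$;
\item $\int\chi_Nw_N\phi\to\int m\phi$ for all polynomials $\phi$ with rational coefficients.
\end{itemize}
It suffices to prove the convergence for each such realization. Polynomials are dense in $L^r$, and $H^{1/2}\hookrightarrow L^r$ is compact. So \eqref{e:W3} implies that
\begin{equation}\label{e:cc}
\int\chi_Nw_Nu_N\to\int mu\qquad\text{whenever }u_N\rightharpoonup u\text{ in }H^{1/2}.
\end{equation}

Let $F=(F_1,F_2)$ and $(\vbf_N,p_N)=R_{\zeta_N}F$. By Lemma \ref{l:res} (i), we may assume that this sequence converges weakly in the graph norm to a solution $\Psi=(\vbf,p)$ of $(\A_{\max}-\la)\Psi=F$. Then $p_N\to p$ in $L^2(G)$. We omit $\gamma_0$ in boundary terms. For $\phi\in C^\infty(\RR^d)$, we use successively the definition of $W_N$, the equation $\alpha^{-1}\nabla p_N=\ii(\la\vbf_N+F_1)$, integration by parts, and the boundary condition:
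\begin{align*}
\int\chi_Np_N\phi&=\mathfrak b(W_N,\phi p_N)=\int_G\phi\,\nabla W_N\cdot\alpha^{-1}\nabla p_N+o(1)=\ii\la\int_G\phi\,\nabla W_N\cdot\vbf_N+o(1)\\
&=\ii\la\,(\gan\vbf_N)[\phi w_N]+o(1)=-\la\int\chi_Nw_N\phi p_N+\ii\la\,(\mul_hp_N)[\phi w_N]+o(1).
\end{align*}
The term with $\mul_h$ tends to $0$ because $\mul_h$ is compact and $\phi w_N\rightharpoonup0$ in $H^{1/2}$. By \eqref{e:cc}, $\int\chi_Np_N\phi\to-\la\int mp\phi$. Passing to the limit in $\gan\vbf_N=\ii\chi_Np_N+\mul_hp_N$, we get $\gan\vbf=\mul_{h-\ii\la m}\,p$.

The multiplier $h-\ii\la m$ is accretive since $\im\la>0$ and $m\ge0$. By (K1), $\Psi=(\A_{h-\ii\la m}-\la)^{-1}F$. The weak limit point is therefore unique, which completes the proof. \qed

\begin{ex}[white noise on the circle]\label{ex:disc}
Let $G$ be the unit disc, $\alpha=I$, $s=0$, and $c_N=c\,(\log N)^{-1/2}$. Then $\gamma_0WY_k=\mu_k^{-1/2}Y_k$. Each eigenvalue $l^2$, $l\in\NN$, contributes $c_N^2/(\pi l)$ to $m_N$. So $m_N\to c^2/\pi$ uniformly. In this case the whole sequence converges, and the limiting boundary condition is $\mathbf n\cdot\vbf=hp+\frac{c^2}{\pi}\,\partial_tp$.
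\end{ex}

\section{Conclusion and discussion}

For moderate Gaussian series on an arbitrary Lipschitz boundary, the single condition $\sum a_k^2\mu_k^{-1/2}<\infty$ separates two regimes. If it holds, the field is a compact multiplier and defines a random m-dissipative operator with discrete nonzero spectrum. If it fails, the regularized operators converge to the Dirichlet operator. In particular, the restriction $s>0$ in \cite[Theorem 1.1]{K26} is necessary.

\begin{rem}
Strong resolvent convergence in Theorem \ref{t:main} (B) cannot be improved to norm resolvent convergence. The kernel of $\A_\Dr|_\GG$ contains the infinite-dimensional space of pairs $(\alpha^{-1}\nabla u,0)$ with $u\in H^1(G)$ and $\Div\alpha^{-1}\nabla u=0$. So $\A_\Dr|_\GG$ has no compact resolvent, whereas every $\A_{\zeta_N}|_\GG$ has one by (K2).
\end{rem}

Two questions are not addressed here. First, for general $\alpha$ and $\Ga$, we obtain the function $m$ of Theorem \ref{t:ren} (iii) only along subsequences, and we do not determine when it is unique. Second, our counterterms are multipliers that do not depend on the spectral parameter. Nonlocal and frequency-dependent counterterms lead outside the class of boundary conditions \eqref{e:A}, and our results make no claim about them.

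\appendix
\section{Heat kernels on Lipschitz boundaries and the proof of Lemma \ref{l:blocks}}\label{a:heat}

We use the following theorem of Sturm \cite{St96}, see also Saloff-Coste \cite{SC92}. Consider a strongly local regular Dirichlet form on a compact connected space whose intrinsic metric induces the topology. If balls satisfy volume doubling and the scale-invariant weak Poincar\'e inequality, then the heat kernel $\Kc_t$ is continuous and has two-sided Gaussian bounds. In particular, with $V(x,\varrho)$ denoting the volume of the ball of radius $\varrho$,
\[
0\le\Kc_t(x,y)\lesssim V(x,\sqrt t)^{-1},\qquad \Kc_t(x,x)\asymp V(x,\sqrt t)^{-1}.
\]

We apply this to the form $\int|\nabla_\Ga u|^2$ of $\Delta$ on each of the finitely many components of $\Ga$. In Lipschitz graph charts, this form and the surface measure have bounded and uniformly positive coefficients \cite{GMMM11}. So the intrinsic metric is locally comparable to the Euclidean one, and $V(x,\varrho)\asymp\min\{\varrho^n,1\}$. The weak Poincar\'e inequality on small balls follows from the Euclidean one, and on large balls it follows from the spectral gap.

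Choose $\ell_0\in(0,1]$ with $\ell_0^2<\mu_{b_0+1}$. For $0<t\le\ell_0^{-2}$, we obtain
\[
0\le\Kc_t(x,y)\lesssim t^{-n/2},\qquad \Kc_t(x,x)=\sum_k\ee^{-t\mu_k}Y_k(x)^2\asymp t^{-n/2}.
\]
Together with $\ee^{-t\Delta}1=1$, this proves the statements about $P_j$.

Put $\Theta_\ell(x)=\sum_{\mu_k\le\ell^2}Y_k(x)^2$ for $\ell\ge\ell_0$. Then $\Theta_\ell(x)\le\ee\,\Kc_{\ell^{-2}}(x,x)\lesssim\ell^n$. For $t=A\ell^{-2}\le1$, we have
\[
\Kc_t(x,x)\le\Theta_\ell(x)+\ee^{-A/2}\Kc_{t/2}(x,x).
\]
Fix $A$ so large that the last term is at most $\frac12\Kc_t(x,x)$. This gives $\Theta_\ell\gtrsim\ell^n$ for $\ell^2\ge A$. For smaller $\ell$, the same bound holds because $\sum_{k\le b_0}Y_k^2$ is a strictly positive locally constant function.

Thus $C^{-1}\ell^n\le\Theta_\ell\le C\ell^n$ for all $\ell\ge\ell_0$. Choose $B\ge2$ with $B^n\ge2C^2$. Then $\Theta_{\ell_j}-\Theta_{\ell_{j-1}}\asymp\ell_j^n$, which is the first relation in \eqref{e:spec}. The other two follow by integration over $\Ga$, since $\int\Theta_\ell=\#\{k:\mu_k\le\ell^2\}$. \qed

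\begin{thebibliography}{99}\small

\bibitem{AC15} R. Allez, K. Chouk, The continuous Anderson hamiltonian in dimension two, arXiv:1511.02718.

\bibitem{BLM13} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CM97} D. Cioranescu, F. Murat, A strange term coming from nowhere, in: \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{CKP12} T. Coulhon, G. Kerkyacharian, P. Petrushev, Heat kernel generated frames in the setting of Dirichlet spaces, J. Fourier Anal. Appl. 18 (2012), 995--1066.

\bibitem{D11} H. Douanla, Homogenization of Steklov spectral problems with indefinite density function in perforated domains, arXiv:1106.3904.

\bibitem{EK22} M. Eller, I. M. Karabash, M-dissipative boundary conditions and boundary tuples for Maxwell operators, J. Differential Equations 325 (2022), 82--118.

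\bibitem{GH22} M. Gerencs\'er, M. Hairer, Boundary renormalisation of SPDEs, arXiv:2110.03656.

\bibitem{GMMM11} F. Gesztesy, I. Mitrea, D. Mitrea, M. Mitrea, On the nature of the Laplace--Beltrami operator on Lipschitz manifolds, J. Math. Sci. 172 (2011), 279--346.

\bibitem{GUZ20} M. Gubinelli, B. Ugurcan, I. Zachhuber, Semilinear evolution equations for the Anderson Hamiltonian in two and three dimensions, arXiv:1807.06825.

\bibitem{K24} I. M. Karabash, Random acoustic boundary conditions and Weyl's law for Laplace-Beltrami operators on non-smooth boundaries, arXiv:2410.15150.

\bibitem{K25} I. M. Karabash, M-dissipative generalized impedance boundary conditions, discrete spectra, and pointwise multipliers between fractional Sobolev spaces, arXiv:2502.00493.

\bibitem{K26} I. M. Karabash, Sobolev multipliers and fractional Gaussian fields on Lipschitz boundaries with applications to deterministic and random acoustic systems, arXiv:2601.14600.

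\bibitem{KOPP18} G. Kerkyacharian, S. Ogawa, P. Petrushev, D. Picard, Regularity of Gaussian processes on Dirichlet spaces, arXiv:1508.00822.

\bibitem{LT91} M. Ledoux, M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{MV04} V. Maz'ya, I. Verbitsky, The form boundedness criterion for the relativistic Schr\"odinger operator, Ann. Inst. Fourier 54 (2004), 317--339.

\bibitem{NPP11} S. A. Nazarov, I. L. Pankratova, A. L. Piatnitski, Homogenization of the spectral problem for periodic elliptic operators with sign-changing density function, Arch. Ration. Mech. Anal. 200 (2011), 747--788.

\bibitem{RV13} M. Rudelson, R. Vershynin, Hanson--Wright inequality and sub-gaussian concentration, Electron. Commun. Probab. 18 (2013), no. 82.

\bibitem{SC92} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, J. Differential Geom. 36 (1992), 417--450.

\bibitem{St96} K.-T. Sturm, Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality, J. Math. Pures Appl. 75 (1996), 273--297.

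\end{thebibliography}

\end{document}
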